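\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\leK}{\le_K}
\newcommand{\w}{\omega}
\newcommand{\incomp}{\mathrel{\bot}}
\setlist[enumerate]{leftmargin=2.2em}

\title[Simpler proofs of incompatibility in the $K$-degrees]{Simpler proofs of incompatibility\\ and the existential theory of the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Write $x\incomp y$ if no $K$-degree lies above both of the reals $x$ and $y$. Wang recently determined the finite
configurations of $\leK$ and $\incomp$, and deduced that the existential theory of these two relations is
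decidable. We give a simpler proof. It rests on one complexity argument, in which a prefix of a supposed upper
bound is described in two ways and the two estimates are added. This shows that $x\incomp y$ whenever
$K(x\rest n,y\rest n)\ge2n-h(n)-O(1)$ for a computable $h$ with $\sum_n2^{-h(n)}=\infty$, which strengthens Wang's
criterion and also gives Wang's dichotomy for overwritten random reals. A second short argument proves Wang's
theorem on independent sources without Muchnik's theorem or oracles, and raises the permitted loss of complexity
from $\alpha\log n$, $\alpha<1$, to $\log n-4\log\log n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ denote prefix-free complexity. The preorder $x\leK y$ on reals, given by
$K(x\rest n)\le K(y\rest n)+O(1)$, was introduced in \cite{DHL}; its quotient is the partial order $\mathcal D_K$ of
\emph{$K$-degrees}. Every degree has a strictly larger one \cite{Liu}, but two degrees need not have a common upper
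bound. In that case we call them \emph{incompatible} and write $x\incomp y$. Miller and Yu \cite{MY} proved that
$R\incomp Y$ whenever $R\oplus Y$ is Martin-L\"of random.

Wang \cite{W} has now studied this relation systematically. The main theorem of \cite{W}, named in its title,
describes $\leK$ and $\incomp$ on a family of masked random reals, and concludes that the existential theory of
$(\mathcal D_K,\le,\incomp)$ is decidable. Two further incompatibility theorems are prominent there: a dichotomy
for overwritten random reals, and a theorem on two independent sources. We reprove all three at full strength,
using only textbook facts about $K$.

\smallskip
\noindent\textbf{Results.}
\begin{enumerate}[label=(\arabic*)]
\item \emph{Two descriptions} (Section~\ref{sec:two}). If $K(x\rest n,y\rest n)\ge2n-h(n)-O(1)$ with $h$ computable
and $\sum_n2^{-h(n)}=\infty$, then $x\incomp y$ (Theorem~\ref{thm:crit}). In \cite[Corollary~5.6]{W} this needs
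either that one of the reals is random, or that $h$ is nondecreasing and $\sum_n2^{-2h(n)}=\infty$. Our proof
dispenses with the gauges, blocks and slack lemma used there.
\item \emph{The dichotomy} (Section~\ref{sec:over}). Theorem~6.2 of \cite{W} follows at once
(Theorem~\ref{thm:dich}).
\item \emph{The main theorem} (Section~\ref{sec:masks}). Theorem~9.2 and Corollary~9.3 of \cite{W} follow with no
further estimate of complexity (Theorem~\ref{thm:masks}, Corollary~\ref{cor:fin}). Non-reducibility is deduced
from incompatibility, and a finite configuration is coded with one coordinate per element.
\item \emph{Independent sources} (Section~\ref{sec:source}). A stronger form of \cite[Theorem~12.6]{W} follows from
a union bound and a counting argument (Theorem~\ref{thm:source}). This section is not needed for the main theorem.
\end{enumerate}

The general plan, to look at lengths at which the upper bound is forced to be compressible, is taken from
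\cite{W}, and such lengths go back to Martin-L\"of \cite{ML}. The remarks after the proofs say which steps are
borrowed and which earlier steps have been removed. The results of \cite{W} on lower cones, joins and meets, and
the full first-order theory are not treated here.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, \emph{random} stands for Martin-L\"of random, and $\sigma^*$ is the first shortest program
for $\sigma$. We use Kraft's inequality and the following facts, all of which are in \cite{DH}.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item $K(\sigma)\le|\sigma|+K(|\sigma|)+O(1)$. If $f$ is computable and $\sum_n2^{-f(n)}<\infty$, then
$K(n)\le f(n)+O(1)$; in particular $K(n)\le2\log n+O(1)$ for $n\ge1$.
\item (Levin--Schnorr) A real $X$ is random iff $K(X\rest n)\ge n-O(1)$. So if $R\oplus Y$ is random, then $R$ and
$Y$ are random and $K(R\rest n,Y\rest n)\ge2n-O(1)$.
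\item (Symmetry of information) $K(\nu,\sigma)=K(\nu)+K(\sigma\mid\nu^*)\pm O(1)$.
\item (van Lambalgen) For every random $R$ there is $Y$ such that $R\oplus Y$ is random.
\end{enumerate}
The next lemma is a standard form of the basic inequality for complexity (see \cite{SUV}). Its special case is
\cite[Lemma~2.1]{W}.

\begin{lemma}\label{lem:basic}
For all strings $\nu,\sigma,\tau$,
\[
 K(\sigma,\tau)\le K(\nu,\sigma)+K(\nu,\tau)-K(\nu)+O(1).
\]
In particular, $K(\sigma,\tau)\le K(\sigma)+K(\tau)-K(N)+O(1)$ if $|\sigma|=|\tau|=N$.
\end{lemma}
\begin{proof}
Concatenating programs gives $K(\sigma,\tau)\le K(\nu)+K(\sigma\mid\nu^*)+K(\tau\mid\nu^*)+O(1)$. Apply (K3) to
both conditional terms. For the special case take $\nu=N$, which is computable from $\sigma$ and from $\tau$.
\end{proof}

\section{Two descriptions of one prefix}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $h:\w\to\w$ be computable with $\sum_n2^{-h(n)}=\infty$. There is a constant $c$ such that for every real $u$
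and every $i$, some length $N$ satisfies both
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K(u\rest N)\le K(i)+N+c$, and
\item $K(u\rest N)\le K(i)+K(N)+\bigl(N-h(N)-i\bigr)+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_n=\lfloor2^{n-h(n)-i}\rfloor$. For $n=0,1,2,\dots$ in turn, consider the strings of length $n$ that extend
no string selected so far, and select the first $a_n$ of them, or all of them if there are fewer. The selected
strings form a prefix-free set $A_i$, which is decidable uniformly in $i$.

Some prefix $u\rest N$ is selected. Otherwise $u\rest n$ is available but passed over at every level $n$, so that
exactly $a_n$ strings of length $n$ are selected. Kraft's inequality then gives
\[
 1\ \ge\ \sum_na_n2^{-n}\ \ge\ \sum_n\bigl(2^{-h(n)-i}-2^{-n}\bigr)=\infty .
\]

For (a), describe $u\rest N$ by $i^*$ followed by $u\rest N$ itself. The decoder recovers $i$ and then reads bits
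until they form a member of $A_i$. For (b), describe it by $i^*$, then $N^*$, then its position among the at most
$a_N$ selected strings of length $N$, written with exactly $N-h(N)-i$ bits. (This number is nonnegative because
$a_N\ge1$.) Both decoders are prefix-free machines that do not depend on $u$ or $i$.
\end{proof}

\begin{theorem}[Criterion]\label{thm:crit}
Let $h:\w\to\w$ be computable with $\sum_n2^{-h(n)}=\infty$. If $K(x\rest n,y\rest n)\ge2n-h(n)-O(1)$ for all $n$,
then $x\incomp y$.
\end{theorem}
\begin{proof}
Suppose $x,y\leK u$. Given $i$, take $N$ from Lemma~\ref{lem:two}. By Lemma~\ref{lem:basic} and the sum of (a)
and~(b),
\[
 K(x\rest N,y\rest N)\le2K(u\rest N)-K(N)+O(1)\le2N-h(N)-i+2K(i)+O(1),
\]
with constants independent of $i$. The hypothesis now gives $i\le2K(i)+O(1)$ for all $i$, contrary to (K1).
\end{proof}

\begin{remark}
The set $A_i$ is a version of Martin-L\"of's covering \cite{ML}, and (b) is essentially his oscillation theorem.
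Estimate (a) and the expression $2K(u\rest N)-K(N)$ occur in \cite[Lemma~5.2, Theorem~5.3]{W}. There $K(N)$ is
bounded from below by the complexity of a second, shorter prefix of $u$, which must be bounded from below in its
turn; this is the source of the extra hypotheses. When the same prefix is described twice, $K(N)$ cancels. Also,
we rescale the whole series by $2^{-i}$ for each $i$ separately. So there is no need to cut it into blocks, or to
construct a series that diverges more slowly as in \cite[Lemma~5.5]{W}.
\end{remark}

\section{Overwritten random reals}\label{sec:over}

Given a real $R$ and a computable set $F$, let $R_F$ agree with $R$ outside $F$ and vanish on $F$. The
\emph{counting function} of $F$ is $f(n)=|F\cap[0,n)|$. The string $R_F\rest n$ is computable from $R\rest n$, so
$R_F\leK R$. Conversely, $R_F\rest n$ determines $f(n)$, and $f(n)$ further bits restore $R\rest n$.

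\begin{corollary}\label{cor:sum}
Let $R\oplus Y$ be random, and let $F,G$ be computable sets with counting functions $f,g$. If
$\sum_n2^{-f(n)-g(n)}=\infty$, then $R_F\incomp Y_G$.
\end{corollary}
\begin{proof}
Restoring the overwritten bits and using (K2), we get
\[
 K(R_F\rest n,Y_G\rest n)\ge K(R\rest n,Y\rest n)-f(n)-g(n)-O(1)\ge2n-f(n)-g(n)-O(1).
\]
Apply Theorem~\ref{thm:crit} with $h=f+g$.
\end{proof}

\begin{theorem}[Dichotomy; Wang {\cite[Theorem~6.2]{W}}]\label{thm:dich}
Suppose that $R\oplus Y$ is random and that $f$ is the counting function of a computable set $F$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sum_n2^{-f(n)}$ converges, then $K(R_F\rest n)\le n+O(1)$. Hence $R_F$ is $K$-below all random reals,
$Y$ among them.
\item If $\sum_n2^{-f(n)}$ diverges, then $R_F\incomp Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) As in \cite{W}, describe $n$ and then the bits outside $F$. By (K1) this costs at most
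$K(n)+n-f(n)+O(1)\le n+O(1)$ bits. Now use (K2). Part (ii) is Corollary~\ref{cor:sum} with $G=\emptyset$.
\end{proof}

\section{Stage masks and the existential theory}\label{sec:masks}

We keep the setting of \cite[Section~9]{W}. Put $N_0=1$ and $N_t=2^{8N_{t-1}}$, and call $P_t=[N_{t-1},N_t)$
\emph{stage} $t$, for $t\ge1$. Let $\rho^1\oplus\rho^2$ be any random real, and let $\rho^0$ be the all-zero real.
A \emph{pattern} $M$ computably assigns to each stage a value in $\{0,1,2\}$. The real $x_M$ has $x_M(0)=0$ and
agrees with $\rho^{M(t)}$ on $P_t$. Write $M\le^*M'$ if only finitely many $t$ have $M(t)\notin\{0,M'(t)\}$, and
$M\incomp^*M'$ if infinitely many $t$ have $\{M(t),M'(t)\}=\{1,2\}$.

\begin{theorem}[Wang {\cite[Theorem~9.2]{W}}]\label{thm:masks}
Let $M,M'$ be patterns. Then $x_M\leK x_{M'}$ iff $M\le^*M'$, and $x_M\incomp x_{M'}$ iff $M\incomp^*M'$.
\end{theorem}
\begin{proof}
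Let $M\vee M'$ be the pattern that equals $M$ where $M\ne0$, and $M'$ elsewhere.

\emph{Step 1: the easy directions.} If $M\le^*M'$, then $x_M\rest n$ is obtained from $x_{M'}\rest n$ by erasing
the stages with $M(t)=0$ and correcting a fixed finite set of bits. So $x_M\leK x_{M'}$. If $M\incomp^*M'$ fails,
then $M,M'\le^*M\vee M'$, so $x_M$ and $x_{M'}$ have a common upper bound.

\emph{Step 2: $M\incomp^*M'$ implies $x_M\incomp x_{M'}$.} By symmetry we may assume that the set
$T=\{t:M(t)=1,\ M'(t)=2\}$ is infinite. Let $F$ be the complement of $\bigcup_{t\in T}P_t$, with counting function
$f$. On a stage $t\in T$ we have $f(n)\le N_{t-1}$, so this stage contributes at least
$(N_t-N_{t-1})2^{-2N_{t-1}}\ge1$ to $\sum_n2^{-2f(n)}$. By Corollary~\ref{cor:sum}, $\rho^1_F\incomp\rho^2_F$. But
$\rho^1_F=(x_M)_F\leK x_M$ and $\rho^2_F=(x_{M'})_F\leK x_{M'}$, so $x_M\incomp x_{M'}$.

\emph{Step 3: $x_M\leK x_{M'}$ implies $M\le^*M'$.} Let $\overline M$ be $M$ with the values $1$ and $2$
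exchanged, and put $M''=M'\vee\overline M$. Then $x_M\leK x_{M'}\leK x_{M''}$ by Step~1. So by Step~2 only finitely
many $t$ have $\{M(t),M''(t)\}=\{1,2\}$. Every $t$ with $M(t)\notin\{0,M'(t)\}$ is among them.
\end{proof}

Following \cite{W}, a \emph{compatibility structure} is a partial order $(P,\le)$ with a symmetric relation
$\incomp$ such that
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item $a\le b$ and $a\incomp b$ never hold together;
\item if $a\incomp b$ and $a\le a'$, then $a'\incomp b$.
\end{enumerate}
Both conditions clearly hold in $\mathcal D_K$ and pass to substructures.

\begin{corollary}[Wang {\cite[Corollary~9.3]{W}}]\label{cor:fin}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Masking a random real $\rho$ to computable sets of stages gives an order embedding of the computable sets
modulo finite sets into the degrees below $\rho$.
\item The finite substructures of $(\mathcal D_K,\le,\incomp)$ are, up to isomorphism, exactly the finite
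compatibility structures.
\item It is decidable whether an existential sentence holds in $(\mathcal D_K,\le,\incomp)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Put $\rho^1=\rho$, choose $\rho^2$ by (K4), and apply Theorem~\ref{thm:masks} to the patterns with values in
$\{0,1\}$. Each of the resulting reals has the form $\rho_F$, and so is $K$-below $\rho$.

(b) Let $P$ be a finite compatibility structure, and let $d_1,d_2,\dots$ run through $P$ cyclically. For $a\in P$
put
\[
 M_a(t)=\begin{cases}1&\text{if }d_t\le a,\\ 2&\text{if }d_t\incomp a,\\ 0&\text{otherwise.}\end{cases}
\]
The cases are exclusive by (C1). If $a\le b$, then $M_a\le^*M_b$ by transitivity and (C2). If $M_a(t)=1$ and
$M_b(t)=2$, then $d_t\le a$ and $d_t\incomp b$, so $a\incomp b$ by (C2); thus $M_a\incomp^*M_b$ implies
$a\incomp b$. For the two converses look at the infinitely many $t$ with $d_t=a$. There $M_a(t)=1$, while
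$M_b(t)=1$ iff $a\le b$, and $M_b(t)=2$ iff $a\incomp b$. So $M_a\le^*M_b$ implies $a\le b$, and $a\incomp b$
implies $M_a\incomp^*M_b$. By Theorem~\ref{thm:masks}, $a\mapsto\deg_K(x_{M_a})$ is an embedding.

(c) By (b), an existential sentence with $k$ variables is true in $\mathcal D_K$ iff it is true in one of the
finitely many compatibility structures of size at most $k$.
\end{proof}

In particular (b) realizes every finite partial order (let $\incomp$ be empty), and every finite graph as the
compatibility graph of an antichain (let $\le$ be equality and $\incomp$ the non-adjacency of distinct vertices).

\begin{remark}
The masks and Step~1 are Wang's. For Step~2, \cite{W} gives two arguments: one with a gauge tailored to the stages,
and a shorter one through \cite[Lemma~4.1, Theorem~4.2, Lemma~9.5]{W}. Theorem~\ref{thm:crit} replaces both. With
either of them, \cite{W} also needs a separate computation for non-reducibility, based on a lower bound for the
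complexity of segments of a random real \cite[Lemma~9.1]{W}. Our Step~3 removes that computation, and the
definition of $M_a$ removes the extra coordinates that \cite{W} assigns to incompatible pairs. Both devices are
familiar from forcing: Step~3 uses that patterns are separative, and $M_a$ records how $a$ decides each $d$.
\end{remark}

\section{Independent sources}\label{sec:source}

Corollary~\ref{cor:sum} does not apply when $f(n)$ and $g(n)$ are both near $\frac34\log n$. To reach such cases
we let one short prefix of the upper bound announce many lengths. A random real is highly compressible at few
lengths, and so it confines that prefix to a short list. Two independent reals cannot both do this to a complex
string.

We need two known facts, and include their proofs. The first is due to G\'acs \cite{Gacs} and is called the ample
excess lemma in \cite{MY}. The second is the usual probabilistic construction of a disperser \cite{Sipser,RT}.

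\begin{lemma}\label{lem:ample}
If $R$ is random, then $\sum_N2^{N-K(R\rest N)}<\infty$.
\end{lemma}
\begin{proof}
As a function of $R$, the sum is lower semicomputable and has integral $\sum_\sigma2^{-K(\sigma)}\le1$. So the
classes on which it exceeds $2^k$, for $k\in\w$, form a Martin-L\"of test.
\end{proof}

\begin{lemma}\label{lem:hash}
Let $L_m$ be the set of integers in $[2^m,2^{m+1})$. From $m\ge1$ one can compute $3m+2$ functions
$H_j:\{0,1\}^{3m}\to L_m$ with the following property. If $S\subseteq L_m$ and $|S|\le2^{m-1}$, then fewer than
$2^m$ strings $\nu$ have $H_j(\nu)\in S$ for all $j$.
\end{lemma}
\begin{proof}
Choose all values $H_j(\nu)$ independently and uniformly. For a given $S$ and a given set $T$ of $2^m$ strings,
the probability that every $H_j$ maps $T$ into $S$ is at most $2^{-(3m+2)2^m}$. There are at most
$2^{2^m}\cdot2^{3m2^m}$ pairs $(S,T)$, so the probability of failure is at most $2^{-2^m}<1$. A suitable family
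therefore exists, and exhaustive search finds one.
\end{proof}

\begin{theorem}\label{thm:source}
Let $R\oplus Y$ be random and put $\delta(n)=\log n-4\log\log n$. Suppose that the reals $x,y$ satisfy, for
$n\ge2$,
\[
 K(R\rest n)\le K(x\rest n)+\delta(n)+O(1)\qquad\text{and}\qquad K(Y\rest n)\le K(y\rest n)+\delta(n)+O(1).
\]
Then $x\incomp y$.
\end{theorem}
\begin{proof}
Suppose $x,y\leK u$. Let $m$ be large, let the $H_j$ be as in Lemma~\ref{lem:hash}, and put $\nu=u\rest3m$ and
$n=2^{m+1}$. All implied constants below are independent of $m$ and $j$.

Let $N=H_j(\nu)$, so that $N\ge2^m\ge3m$. Describe $u\rest N$ by $m^*$, then $j$ in $\lceil\log(3m+2)\rceil$ bits,
then $u\rest N$ itself. This is self-delimiting, since the decoder knows $N$ once it has read $\nu$. Hence
$K(u\rest N)\le N+3\log m+O(1)$. As $\delta(N)\le m+1-4\log m$, we get $K(R\rest N)\le N+m-\log m+O(1)$. So, for
large $m$, every $H_j(\nu)$ lies in
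\[
 S=\{N\in L_m:K(R\rest N)\le N+m\}.
\]
Each element of $S$ contributes at least $2^{-m}$ to the series of Lemma~\ref{lem:ample}, whose tail from $2^m$ on
is at most $\frac12$ for large $m$. Thus $|S|\le2^{m-1}$.

From $R\rest n$ we can enumerate $S$, and hence the strings all of whose values $H_j$ lie in $S$. There are fewer
than $2^m$ of them, and $\nu$ is one. Giving its position in this enumeration with $m$ bits, we obtain
\[
 K(\nu,R\rest n)\le K(R\rest n)+m+O(1)\le n+m+O(\log m),
\]
by (K1) and $K(n)\le K(m)+O(1)$. The same holds for $Y$. So by (K2) and Lemma~\ref{lem:basic},
\[
 2n-O(1)\le K(R\rest n,Y\rest n)\le2n+2m-K(\nu)+O(\log m),
\]
that is, $K(\nu)\le2m+O(\log m)$. But $K(\nu)\ge K(R\rest3m)-\delta(3m)-O(1)\ge3m-O(\log m)$. For large $m$ these
two bounds contradict each other.
\end{proof}

Since $\alpha\log n\le\delta(n)+O(1)$ for every $\alpha<1$, this contains \cite[Theorem~12.6]{W}. The next
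statement likewise contains \cite[Corollary~12.7]{W}.

\begin{corollary}\label{cor:source}
Let $R\oplus Y$ be random, and let $F,G$ be computable sets whose counting functions are both at most
$\log n-4\log\log n+O(1)$. Then $R_F\incomp Y_G$.
\end{corollary}
\begin{proof}
Restoring the overwritten bits shows that $x=R_F$ and $y=Y_G$ satisfy the hypothesis of
Theorem~\ref{thm:source}.
\end{proof}

\begin{remark}
The idea of turning a prefix of $u$ into a length by a cheap function, and then playing the two sources against
each other, is from \cite[Section~12]{W}. That proof uses a relativized form of Muchnik's theorem, obtained from
the online matchings of \cite{MRS}, and a Martin-L\"of test for common information \cite[Lemma~12.5]{W}. It also
yields a statement about the complexity of $u$ relative to $R$ \cite[Proposition~12.4]{W}, which we neither use
nor reprove. Here Lemma~\ref{lem:hash} takes the place of Muchnik's theorem. Lemma~\ref{lem:basic} takes the place
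of the test, because only finite prefixes of $R$ and $Y$ are consulted. Graphs of this kind are a standard tool
in Kolmogorov complexity; see \cite{FHPVW,MRS}.
\end{remark}

Wang asks whether $R_F\incomp Y_G$ whenever $\sum_n2^{-f(n)}$ and $\sum_n2^{-g(n)}$ both diverge
\cite[Question~12.10]{W}. Corollaries~\ref{cor:sum} and~\ref{cor:source} give further cases in which the answer is
yes. They do not settle the case $F=G=\{2^k:k\in\w\}$.

\subsection*{Use of AI tools}
The arguments and the text of this note were produced by Claude, a language model made by Anthropic.

\begin{thebibliography}{99}
\bibitem{DH} R.~G.~Downey and D.~R.~Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.
\bibitem{DHL} R.~G.~Downey, D.~R.~Hirschfeldt and G.~LaForte, \emph{Randomness and reducibility},
 J.~Comput.\ System Sci.\ \textbf{68} (2004), 96--114.
\bibitem{FHPVW} L.~Fortnow, J.~M.~Hitchcock, A.~Pavan, N.~V.~Vinodchandran and F.~Wang, \emph{Extracting Kolmogorov
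 complexity with applications to dimension zero-one laws}, Inform.\ and Comput.\ \textbf{209} (2011), 627--636.
\bibitem{Gacs} P.~G\'acs, \emph{Exact expressions for some randomness tests}, Z.~Math.\ Logik Grundlagen Math.\
 \textbf{26} (1980), 385--394.
\bibitem{Liu} L.~Liu, \emph{There is no maximal $K$-degree}, arXiv:2609.11054, 2026, preprint.
\bibitem{ML} P.~Martin-L\"of, \emph{Complexity oscillations in infinite binary sequences},
 Z.~Wahrscheinlichkeitstheorie verw.\ Gebiete \textbf{19} (1971), 225--230.
\bibitem{MY} J.~S.~Miller and L.~Yu, \emph{On initial segment complexity and degrees of randomness},
 Trans.\ Amer.\ Math.\ Soc.\ \textbf{360} (2008), 3193--3210.
\bibitem{MRS} D.~Musatov, A.~Romashchenko and A.~Shen, \emph{Variations on Muchnik's conditional complexity
 theorem}, Theory Comput.\ Syst.\ \textbf{49} (2011), 227--245.
\bibitem{RT} J.~Radhakrishnan and A.~Ta-Shma, \emph{Bounds for dispersers, extractors, and depth-two
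 superconcentrators}, SIAM J.~Discrete Math.\ \textbf{13} (2000), 2--24.
\bibitem{SUV} A.~Shen, V.~A.~Uspensky and N.~Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness},
 Mathematical Surveys and Monographs 220, Amer.\ Math.\ Soc., 2017.
\bibitem{Sipser} M.~Sipser, \emph{Expanders, randomness, or time versus space}, J.~Comput.\ System Sci.\
 \textbf{36} (1988), 379--383.
\bibitem{W} Y.~Wang, \emph{Incompatibility and the existential theory of the $K$-degrees}, arXiv:2611.38265, 2026,
 preprint.
\end{thebibliography}
\end{document}
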